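\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ms}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\dl}{d^\Lambda}
\newcommand{\w}{\wedge}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\hP}{\widehat{\Psi}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\spt}{spt}
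\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{\bf Cohomology and Coisotropic Cycles on\\ Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a de Rham theorem for the Tseng--Yau cohomologies of an arbitrary compact symplectic manifold. Each primitive $(d+\dl)$-class, and hence each primitive harmonic form, corresponds to exactly one cobordism class of real rectifiable coisotropic cycles, and the homology of coisotropic chains is isomorphic to the primitive $d$-cohomology. We also compute both groups over the integers. In particular, every primitive integral homology class contains a coisotropic integral cycle. No rationality or Lefschetz hypothesis is needed, and examples show that the theorem fails for finite simplicial chains.
\end{abstract}

\tableofcontents

\section{Introduction}

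A de Rham class can be viewed in three ways: as a closed form up to exact ones, as a harmonic form, or as a cycle up to boundaries. For the cohomologies that Tseng and Yau \cite{TY} attached to a compact symplectic manifold $(M,\om)$ of dimension $2n$, the first two views were available from the start. Let $\Lambda$ be contraction with the Poisson bivector and $\dl=d\Lambda-\Lambda d$. The main results of \cite{TY} say that
\[
H^k_{d+\dl}(M)=\frac{\ker d\cap\ker\dl\cap\Omega^k(M)}{d\dl\,\Omega^k(M)}
\]
is finite dimensional, that each class has a unique harmonic representative, and that the group has a Lefschetz decomposition into pieces $PH^{k-2s}_{d+\dl}(M)$ defined on primitive forms.

The third view has been missing. The natural cycles are the coisotropic ones, since their dual currents are closed and primitive. Lacking an operation on chains that matches $\dl$, Tseng and Yau passed to a quotient $PH^k_d(M)$ of $PH^k_{d+\dl}(M)$ and proposed that it is dual to
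\[
PH_l(M)=\frac{\{\text{coisotropic $l$-cycles}\}}{\{\text{those bounding a coisotropic $(l+1)$-chain}\}}~,\qquad l=2n-k~.
\]
Their argument gives a homomorphism $PH_l(M)\to PH^k_d(M)$ and leaves open whether it is bijective.

Most of what is known concerns the existence of lagrangian cycles. An integral class $a\in H_n(M;\Z)$ contains one if and only if $[\om]\cap a=0$, by Schoen and Wolfson \cite{SW} when $n=2$, and by Wolfson \cite{Wol} for all $n$ when $[\om]$ is integral. Lin \cite{Lin} raised the corresponding question for coisotropic cycles and noted that the $h$-principles behind these results do not seem to extend. He proved a weak substitute: a primitive class of positive degree has a symplectic harmonic representative whose support is not all of $M$. (A duality under the hard Lefschetz hypothesis is attributed to his work in \cite{Ang}.) On the side of forms, the primitive cohomologies have been related to Lefschetz maps \cite{TTY}, and to mapping cones and odd sphere bundles \cite{TT}. Are they also groups of coisotropic cycles?

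In this paper we show that they are, in every degree and on every compact symplectic manifold. Our chains are rectifiable currents of finite mass, with boundaries of the same kind and with multiplicities in $\Z$ or $\R$. Let $\Cob_l(M)$ be the group of coisotropic $l$-cycles in $M$ modulo those that bound a coisotropic chain in $M\times\C$. We prove in Theorem \ref{derham} that taking dual currents gives isomorphisms
\begin{equation}\label{intro}
\Cob_{2n-k}(M;\R)\cong PH^k_{d+\dl}(M)~,\qquad PH_{2n-k}(M;\R)\cong PH^k_d(M)~,
\end{equation}
for $0\le k\le n$. The second is the duality proposed in \cite{TY}. The first shows that no chain version of $\dl$ is needed, and it turns the Lefschetz decomposition into
\[
H^k_{d+\dl}(M)\cong\bigoplus_{s}\ \Cob_{2n-k+2s}(M;\R)~.
\]

The groups can be computed over the integers as well (Theorem \ref{integral}). Put $r=n-k+1$, let $L$ denote cap product with $[\om]$, and call
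\[
\Pi_l(M;\Z)=\ker\big(L^r:H_l(M;\Z)\to H_{l-2r}(M;\R)\big)
\]
the group of primitive integral classes. Every such class contains a coisotropic integral cycle. This extends the existence theorem of \cite{Wol} to all codimensions and all symplectic classes. The only further invariant of a cycle is a flux, which takes every possible value. Table \ref{tab} collects the results.

\begin{table}[t]
\centering
{\renewcommand{\arraystretch}{2.3}
\begin{tabular}{ll|c|c}
& Cycles & Over $\R$ & Over $\Z$: extension of $\Pi_l(M;\Z)$ by\\ \hline
1.& $\Cob_l(M)$ & $PH^k_{d+\dl}(M)$ & $\dfrac{H_{k-1}(M;\R)}{L^rH_{l+1}(M;\Z)}$\\[6pt] \hline
2.& $PH_l(M)$ & $PH^k_d(M)$ & $\dfrac{L\,H_{k-1}(M;\R)}{L^{r+1}H_{l+1}(M;\Z)}$
\end{tabular}}
\caption{The two groups of coisotropic cycles, with $l=2n-k$ and $r=n-k+1$.\label{tab}}
\end{table}

The regularity of the chains is not specified in \cite{TY}, and it matters. When $[\om]$ is rational, we show that finitely many simplices suffice to represent every class. In general, however, the map from the homology of finite coisotropic chains to $PH^k_d(M)$ is not surjective, and even for rational $[\om]$ it need not be injective. So the passage to infinite chains in \eqref{intro} cannot be avoided.

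The key step is a Poincar\'e lemma for currents on which $\om^r$ vanishes. Its proof builds on two earlier ideas. One is Wolfson's use of Gromov's horizontal extension theorem on the prequantum circle bundle. We apply that theorem on the sphere bundles of Tanaka and Tseng \cite{TT}, viewed as contact manifolds whose legendrian chains project to coisotropic ones. The other is Young's method of filling a cycle through approximations at all dyadic scales \cite{You}. Fillings are known for loops of zero symplectic area \cite{All} and for horizontal currents in Heisenberg groups \cite{BWY,Orr}. Our cycles generally have no horizontal lift, because they carry a real-valued flux. We remove this flux by rounding it off one scale at a time, and the isoperimetric inequality makes the total cost finite.

The paper is organized as follows. Section 2 recalls the primitive cohomologies and introduces our chains. Section 3 proves the Poincar\'e lemma. In Section 4 we deduce the real and integral theorems and then treat finite chains. Section 5 closes with a comparison to complex geometry.

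\section{Preliminaries}

Manifolds have no boundary, and $\K$ stands for $\Z$ or $\R$. The integers $k$, $l$, $r$ are always related by
\[
r=n-k+1~,\qquad l=2n-k=n+r-1~.
\]

\subsection{Primitive cohomologies and the Lefschetz cone}

Write $L=\om\w\,$. For $k\le n$, the map $L^{n-k}:\Omega^k\to\Omega^{2n-k}$ is bijective, the primitive forms are $\cP^k=\ker L^r\subset\Omega^k$, and $\Omega^k=\cP^k\oplus L\Omega^{k-2}$. By \cite[Lemma 2.4]{TY}, every $B\in\cP^k$ satisfies
\begin{equation}\label{dB}
dB=B^0+LB^1~,\qquad \dl B=-r\,B^1~,
\end{equation}
with $B^0,B^1$ primitive and $L^{r-1}B^0=0$. The two primitive cohomologies are
\[
PH^k_{d+\dl}(M)=\frac{\ker d\cap\cP^k}{d\dl\cP^k}~,\qquad PH^k_d(M)=\frac{\ker d\cap\cP^k}{d\cP^{k-1}\cap\cP^k}~.
\]
The second agrees with the definition in \cite{TY} by Lemma 4.3 there. All of this makes sense for currents as well.

Let $\Cone(L^r)$ be the complex with $\Omega^i\oplus\Omega^{i+2r-1}$ in degree $i$ and differential $d(A,A')=(dA,L^rA-dA')$. Part (i) of the next lemma is known \cite{TTY,TT}. We give the short proof because we need it for currents.

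\begin{lem}\label{cone}
For $0\le k\le n$, the map $B\mapsto(B,0)$ induces
\begin{itemize}
\item[\rm(i)] an isomorphism $PH^k_{d+\dl}(M)\to H^k(\Cone(L^r))$;
\item[\rm(ii)] an injection $PH^k_d(M)\to H^k(\Cone(L^{r+1}))$.
\end{itemize}
The same holds with currents in place of forms, and the resulting primitive cohomologies are the same.
\end{lem}

\begin{proof}
(i) Let $(A,A')$ be closed. We can write $A'=L^rC$ with $C\in\Omega^{k-1}$. Subtracting $d(C,0)$ leaves the closed pair $(A-dC,0)$, so $A-dC$ is closed and primitive. For $B'\in\cP^k$ with $dB'=B^0+LB^1$, we have
\[
d(B^1,L^{r-1}B')=(dB^1,0)=-\tfrac1r\,(d\dl B',0)~.
\]
Thus the map is well defined and onto. If $(B,0)=d(C,C')$, write $C'=L^{r-1}(B'+LC'')$ with $B'\in\cP^k$. Then $L^rC=dC'=L^r(B^1+dC'')$. Hence $C=B^1+dC''$ and $B=dB^1\in d\dl\cP^k$.

(ii) If $B=dC$ with $C\in\cP^{k-1}$, then $L^{r+1}C=0$ and $(B,0)=d(C,0)$. Conversely, if $(B,0)=d(C,C')$, write $C'=L^{r+1}C''$ with $C''\in\Omega^{k-2}$. Then $C-dC''$ is primitive and has derivative $B$.

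The same computations apply to currents. The cones of forms and of currents have the same cohomology, by de Rham's theorem and the five lemma. The last statement follows, since the image in (ii) is the image of $H^k(\Cone(L^r))$ under $(A,A')\mapsto(A,LA')$.
\end{proof}

\subsection{Null chains and coisotropic chains}

Our reference for currents is \cite{Fed}. Let $\cE'_m(M)$ be the space of compactly supported $m$-currents, and let $\Ms$ denote mass. A \emph{chain} $T\in I_m(M;\K)$ is a compactly supported current such that $T$ and $\pa T$ have finite mass and are given by integration over oriented rectifiable sets, with multiplicities in $\K$. For $\K=\Z$ these are the integral currents of Federer and Fleming \cite{FF}. The complexes $I(M;\K)$ and $\cE'(M)$ satisfy Mayer--Vietoris, and the cone construction contracts them on convex sets. They therefore compute $H_*(M;\K)$ and $H_*(M;\R)$.

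On currents we put $(LT)(\phi)=T(\om\w\phi)$. This operator commutes with $\pa$.

\begin{dfn}
A chain $T$ is \emph{$r$-null} if $L^rT=0$, that is, if $\om^r$ vanishes on almost every tangent plane of $T$. The $r$-null chains form a subcomplex $I^r(M;\K)$.
\end{dfn}

On a subspace of dimension $l=n+r-1$, the rank of $\om$ is at least $2r-2$, with equality exactly when the subspace is coisotropic. Thus $I^r_l$ consists of the \emph{coisotropic} $l$-chains. Equivalently, the dual current $\rho_T$, defined by $T(\phi)=\int\phi\w\rho_T$, is primitive.

\begin{dfn}
The group $PH_l(M;\K)$ is the group of coisotropic $l$-cycles modulo those that bound a coisotropic chain in $M$. The group $\Cob_l(M;\K)$ is the group of coisotropic $l$-cycles modulo those $Z$ for which $Z\times\{0\}$ bounds a coisotropic chain in $M\times\C$.
\end{dfn}

The second definition is a chain version of Arnold's lagrangian cobordism \cite{Arn}. Note that a coisotropic $(l+1)$-chain is $(r+1)$-null in the first case and $r$-null in the second.

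We will compare $I^r$ with the complex
\[
F^r_m(M;\K)=I_m(M;\K)\oplus\cE'_{m+1-2r}(M)~,\qquad\pa(T,N)=(\pa T,\,L^rT-\pa N)~,
\]
through the chain map $T\mapsto(T,0)$. We refer to $N$ as the flux and write $p(T,N)=T$. The homology of $F^r$ sits in the exact sequence
\begin{multline}\label{les}
H_{m+1}(M;\K)\xrightarrow{L^r}H_{m+1-2r}(M;\R)\to H_m(F^r)\\
\to H_m(M;\K)\xrightarrow{L^r}H_{m-2r}(M;\R)~.
\end{multline}
For $M$ compact, the five lemma shows that dual currents identify $H_l(F^s(M;\R))$ with $H^k(\Cone(L^s))$ for every $s\ge1$, up to signs that play no role.

\subsection{Horizontal chains on contact manifolds}

A singular simplex $f$ in a contact manifold $(Y,\alpha)$ is \emph{horizontal} if it is Lipschitz for a Carnot--Carath\'eodory metric. It is then Lipschitz in the usual sense, and $f^*\alpha=0$ almost everywhere. Since $d$ commutes with Lipschitz pullback, also $f^*d\alpha=0$. We use the following extension theorem.

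\begin{thm}[Gromov {\cite[\S3.5]{Gro}}, Wenger--Young \cite{WY}]\label{ext}
There is a constant $c$ such that, for $1\le i\le l$, every $\epsilon$-Lipschitz map from $\pa[0,1]^i$ to the Heisenberg group of dimension $2l+1$, with its Carnot--Carath\'eodory metric, has a $c\epsilon$-Lipschitz extension to $[0,1]^i$.
\end{thm}

It has a standard consequence (compare \cite{Wol,Orr}).

\begin{lem}\label{hor}
Let $Y$ be a contact manifold of dimension $2l+1$. The inclusion of horizontal chains into singular chains is an isomorphism on homology in degrees below $l$, and is onto in degree $l$.
\end{lem}

\begin{proof}
Let $f:[0,1]^i\to Y$, $i\le l$, be continuous and horizontal on the boundary. Subdivide into small cubes and keep $f$ on the boundary and on the vertices. Extend over the other cubes in order of dimension, applying Theorem \ref{ext} in Darboux charts, which are locally bi-Lipschitz. When each small cube is rescaled to unit size, all the Lipschitz constants tend to zero with the mesh. So the extensions stay in the charts, and we get a horizontal map uniformly close to $f$, hence homotopic to $f$ relative to the boundary.

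By induction on dimension, we can therefore deform all singular simplices of dimension at most $l$ to horizontal ones, compatibly with faces and without moving those already horizontal. This gives a chain retraction in degrees at most $l$ that is homotopic to the identity.
\end{proof}

\section{A Poincar\'e lemma for null chains}

In this section we work in $\R^{2n}$, with $\lambda=\sum x_i\,dy_i$ and $\om=d\lambda$. A box is a product of intervals. Our goal is the following.

\begin{thm}\label{poincare}
Let $U$ be an open box, let $1\le m\le n+r-2$, and let $T\in I^r_m(U;\K)$ be a cycle. If $m=2r-1$, assume that $T(\lambda\w\om^{r-1})=0$. Then $T=\pa R$ for some $R\in I^r_{m+1}(U;\K)$.
\end{thm}

If $m+1<2r$, the cone over $T$ is already $r$-null. We therefore assume throughout the section that
\[
2r-1\le m\le l-1~,
\]
which forces $r<n$. We first define discrete subcomplexes of $F^r$, then realize their elements by null chains, and finally approximate $(T,0)$ inside them. The letter $c$ denotes constants that do not depend on the scale.

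\subsection{Lattice complexes}

Let $\delta_j=2^{-j}$, let $K_j$ be the cubical complex with vertices $\delta_j\Z^{2n}$, and let $\cC^j(\K)$ be its cellular chains, regarded as currents. For an edge $J=[a,a+\delta_j]$ of the real line with coordinate $s$, define the $1$-current $t_J=(a+\delta_j-s)\,[J]$. If $u_J$ is Lebesgue measure on $J$, and $J',J''$ are the left and right halves of $J$, then
\begin{equation}\label{tent}
\pa t_J=u_J-\delta_j[a]~,\qquad t_J=t_{J'}+t_{J''}+\delta_{j+1}[J']~.
\end{equation}
Let $\Gamma^j$ be the $\K$-span of the currents
\begin{equation}\label{gens}
\delta_j^{\,2r-w}\ g_1\times\dots\times g_{2n}~,
\end{equation}
where each $g_i$ is a vertex, an edge, a $t_J$ or a $\pa t_J$ at scale $\delta_j$, and $w\le 2r$ is the number of factors of the last two kinds. These currents are linearly independent over $\R$, and each is supported on a closed cell of $K_j$. Separating $w=0$ from $w>0$ splits the complex as
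\[
\Gamma^j=\delta_j^{2r}\,\cC^j(\K)\oplus\cA^j~.
\]
The summand $\cA^j$ has a contraction $\chi$, with $\pa\chi+\chi\pa=1$. It acts, with the usual sign, on the first factor of the last two kinds, by $\pa t_J\mapsto t_J$ and $t_J\mapsto0$.

By \eqref{tent}, $\Gamma^j\subset\Gamma^{j+1}$. Also $L^r\cC^j(\K)\subset\Gamma^j$, because $L^r$ takes a cell to an integer combination of products in which $2r$ edges $J$ are replaced by $u_J$. We thus obtain an increasing sequence of subcomplexes
\[
\cM^j_i=\cC^j_i(\K)\oplus\Gamma^j_{i+1-2r}\ \subset\ F^r_i(\R^{2n};\K)~.
\]
The cells and the currents \eqref{gens} form a basis of $\cM^j$. The dilation $D$ by $\delta_j$, acting by $(T,N)\mapsto(D_\#T,\delta_j^{2r}D_\#N)$, is a chain map that takes the basis of $\cM^0$ to that of $\cM^j$. We say that an element is \emph{carried} by a set if that set contains the supports of all basis elements occurring in it.

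\subsection{Realizing lattice chains}

\begin{prop}\label{real}
There are $\K$-linear maps
\[
\Psi_j:\cM^j_i\to I^r_i\,,\quad\kappa_j:\cM^j_i\to I_{i+1}\quad(i\le l)\,,\qquad h_j:\cM^j_i\to I^r_{i+1}\quad(i<l)\,,
\]
such that
\[
\pa\Psi_j=\Psi_j\pa~,\qquad\Psi_j-p=\pa\kappa_j+\kappa_j\pa~,\qquad\Psi_{j+1}-\Psi_j=\pa h_j+h_j\pa~.
\]
The images of a basis element $e$ of degree $i$ are supported within distance $\delta_j$ of $\spt e$. Moreover $\Ms(\Psi_je)\le c\,\delta_j^i$, while $\kappa_je$ and $h_je$ have mass at most $c\,\delta_j^{i+1}$.
\end{prop}

\begin{proof}
It suffices to take $\K=\Z$ and extend linearly. We construct the maps for $j=0$, equivariantly under translation by $\Z^{2n}$, and define the others by dilation. The mass bounds then hold because there are finitely many orbits of basis elements. Let $U_e$ be the open $1$-neighborhood of $\spt e$, which is convex.

\medskip\noindent\emph{Step 1: a contact manifold.}
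On the unit sphere $S^{2r-1}\subset\C^r$, let $\beta=\frac1{2\pi}\sum|z_a|^2\,d\arg z_a$. Then $(d\beta)^r=0$ and $\int\beta\w(d\beta)^{r-1}=1$. The form $\alpha=\lambda-\beta$ is a contact form on
\[
E=\R^{2n}\times S^{2r-1}~,\qquad\dim E=2l+1~.
\]
It is preserved by the action of $\Z^{2n}$ given by
\[
(a,b)\cdot(x,y,z)=(x+a,\ y+b,\ e^{2\pi i\,a\cdot y}z)~.
\]
Let $\pr$ take a Lipschitz chain in $E$ to its projection to $\R^{2n}$, regarded as a current. On a horizontal simplex we have $\lambda=\beta$ and $\om=d\beta$. So horizontal chains project to $r$-null chains. Also, for a horizontal $(2r-1)$-cycle $\zeta$, the degree of its projection to the sphere is
\begin{equation}\label{deg}
\deg\zeta=(\pr\zeta)(\lambda\w\om^{r-1})~.
\end{equation}
By Lemma \ref{hor}, a horizontal cycle of dimension $i<l$ over a convex open set bounds a horizontal chain over that set, provided its augmentation vanishes when $i=0$ and its degree vanishes when $i=2r-1$. Every integer occurs as a degree.

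\medskip\noindent\emph{Step 2: the maps $\Psi_0$ and $\kappa_0$.}
By induction on the degree of $e$, we choose a horizontal chain $\hP e$ over $U_e$ and a chain $\kappa e$ in $U_e$ with
\[
\pa\hP e=\hP\pa e~,\qquad\pa\kappa e=\pr\hP e-p(e)-\kappa\pa e~.
\]
In degree $2r-1$ we also require that
\begin{equation}\label{norm}
(\kappa e)(\om^r)=-N(1)\qquad\text{for } e=(P,N)~.
\end{equation}
We make one choice in each orbit and then translate. For a vertex, $\hP e$ is a point above it and $\kappa e=0$. In positive degree, $\kappa e$ exists as soon as $\hP e$ does, since $U_e$ is convex. By Step 1, $\hP e$ exists except possibly in degree $2r$. For $e=(P,N)$ of degree $2r$, equations \eqref{deg} and \eqref{norm} give
\[
\deg\hP\pa e=P(\om^r)+(\kappa\pa e)(\om^r)=P(\om^r)-(L^rP-\pa N)(1)=0~,
\]
so it exists there too.

It remains to arrange \eqref{norm}. Adding a horizontal cycle $\zeta$ to $\hP e$ changes $(\kappa e)(\om^r)$ by $\deg\zeta$, and $N(1)$ is an integer. So it is enough to show that $(\kappa e)(\om^r)\in\Z$ for some initial choice. If $e=(0,N)$, then $\pa e=0$ and we start from $\hP e=0$, $\kappa e=0$.

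Now let $e=(\sigma,0)$ for a cell $\sigma$ of dimension $2r-1$, which we may assume has a vertex at the origin. Pass to the oriented sphere bundle $\bar E=E/\Z^{2n}$ over the torus $\R^{2n}/\Z^{2n}$. The form
\begin{equation}\label{theta}
\theta=\alpha\w\sum_{i=0}^{r-1}\om^i\w(d\beta)^{r-1-i}
\end{equation}
descends to $\bar E$. It satisfies $d\theta=\om^r$, has integral $-1$ on the fiber, and vanishes on horizontal chains. If $\zeta$ is a $(2r-1)$-cycle in $\bar E$ whose projection bounds an integral chain $W$, then
\begin{equation}\label{cong}
W(\om^r)\equiv\zeta(\theta)\pmod\Z~.
\end{equation}
Indeed, by the Gysin sequence, $\zeta$ is a multiple of the fiber plus a boundary $\pa W'$. So $\zeta(\theta)\equiv(\pr W')(\om^r)$, and $\om^r$ has an integer period on the cycle $\pr W'-W$.

The cell $\sigma$ descends to a subtorus $\bar\sigma$. As $\dim\sigma$ is odd, $\sigma=\sigma'\times[0,1]$, where the coordinate conjugate to the last direction vanishes on $\sigma$. Choose a section of $\bar E$ over $\bar\sigma'$, which is possible since the fiber is $(2r-2)$-connected. Extend it to be independent of the last coordinate. By the formula for the action, this gives a section $\zeta_\sigma$ over $\bar\sigma$. On it, $\alpha$, $\om$ and $d\beta$ are pulled back from $\bar\sigma'$, so $\zeta_\sigma(\theta)=0$.

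Opposite faces of $\sigma$ cancel in the quotient. Hence $\hP e$ descends to a cycle, and the projection of $\hP e-\zeta_\sigma$ bounds the image of $\kappa e$. Now \eqref{cong} gives $(\kappa e)(\om^r)\in\Z$, which completes the induction. We set $\Psi_0=\pr\hP$ and $\kappa_0=\kappa$.

\medskip\noindent\emph{Step 3: the map $h_0$.}
Dilating $\hP$ by $\frac12$ gives a lift $\hP_1$ of $\Psi_1$ that is horizontal for $\alpha_1=\lambda-\frac14\beta$. It is equivariant for the action of $\Z^{2n}$ with $e^{8\pi i\,a\cdot y}$ in place of $e^{2\pi i\,a\cdot y}$. The map $\kappa_1$ again satisfies \eqref{norm}. The Lipschitz map
\[
g(x,y,z)=\big(x,\,y,\,(z_a^4/|z_a|^3)_a\big)
\]
intertwines the two actions and satisfies $g^*\alpha_1=\alpha$ almost everywhere along every Lipschitz curve. It therefore takes $\alpha$-horizontal chains to $\alpha_1$-horizontal chains.

For basis elements $e$ of $\cM^0$ of degree below $l$, we choose inductively and equivariantly an $\alpha_1$-horizontal chain $\hh e$ over $U_e$ that bounds the cycle
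\[
\zeta_e=\hP_1e-g\hP e-\hh\pa e~.
\]
By Step 1, we need only check that $(\pr\zeta_e)(\lambda\w\om^{r-1})=0$ when $e$ has degree $2r-1$. In degrees at most $2r-2$, the map $f=\kappa_1-\kappa_0-\pr\hh$ satisfies $\pa f+f\pa=0$. Since $\R^{2n}$ is acyclic, induction on the degree gives an equivariant map $\kappa'$ into $I(\R^{2n};\Z)$ with $f=\pa\kappa'-\kappa'\pa$ in these degrees. For $e$ of degree $2r-1$ we obtain
\[
\pr\zeta_e=\pa(\kappa_1e-\kappa_0e)+f\pa e=\pa(\kappa_1e-\kappa_0e+\kappa'\pa e)~.
\]
By \eqref{norm}, $(\kappa_1e-\kappa_0e)(\om^r)=0$. Also $(\kappa'\pa e)(\om^r)=0$, because $\pa e$ is zero or a sum of differences of translates, and $\om^r$ is translation invariant. So $\hh$ exists, and we set $h_0=\pr\hh$.
\end{proof}

\subsection{Approximating a null cycle}

We first allow real flux on the cells. Put
\[
\tG^j=\cC^j(\R)\oplus\cA^j~,
\]
which equals $\Gamma^j$ when $\K=\R$. If $\xi\in\cC^j(\K)\oplus\tG^j$ has coefficients $a_e$ in the basis of $\cM^j$, set
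\[
|\xi|_j=\sum|a_e|~,\qquad\|\xi\|_j=\sum\big(|a_e|+|a_e|^\gamma\big)~,
\]
where $\gamma=1-\frac1{2r}$ if $\K=\Z$ and $\gamma=1$ if $\K=\R$. Both are subadditive, and $\|\xi\|_j\le2|\xi|_j$ on $\cM^j$. A linear map that sends each basis element to a bounded number of basis elements, with bounded coefficients, is bounded for both. This applies to $\pa$, to $L^r:\cC^j(\K)\to\Gamma^j$, and to the inclusion of level $j-1$ into level $j$.

To discretize currents we use intersection numbers with a shifted grid, as in \cite{Wh}. Let $v\in[0,1]^{2n}$ have no dyadic rational coordinate. Each $i$-cell $\sigma$ of $K_j$ meets exactly one cell $\sigma^*$ of codimension $i$ in $K_j+v$, which we orient to have intersection number $1$ with $\sigma$. For a normal current $A$ and almost every $v$, slicing \cite[\S4.3]{Fed} defines normal currents $A\cap\tau$ for all cells $\tau$ of all the complexes $K_j+v$. They are additive in $A$ and $\tau$, they are integral if $A$ is, and
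\begin{gather}
\pa(A\cap\tau)=\pm(\pa A)\cap\tau\pm A\cap\pa\tau~,\qquad L(A\cap\tau)=(LA)\cap\tau~,\label{slice}\\
\int_{[0,1]^{2n}}\ \sum_{\tau\in K_j+v,\ \operatorname{codim}\tau=i}\Ms(A\cap\tau)\,dv\le c\,\delta_j^{-i}\,\Ms(A)~.\label{avg}
\end{gather}
For $A$ of dimension $i$, put
\[
\pi_jA=\sum_{\dim\sigma=i}(A\cap\sigma^*)(1)\,\sigma\ \in\ \cC^j_i(\R)~.
\]
Then $\pi_j$ is a chain map, it is the identity on $\cC^j(\R)$, and it preserves $A(1)$ in dimension zero. Since the shifted grids are nested, $\pi_{j-1}\pi_j=\pi_{j-1}$. We will use these facts only on the span of countably many currents, so they hold for almost every $v$.

\begin{lem}\label{htpy}
For $i\in\{j-1,j\}$ there is an additive map $\eta_{j,i}:\tG^j\to\tG^j$ of degree one with
\[
1-\pi_i=\pa\eta_{j,i}+\eta_{j,i}\pa~,\qquad\pi_i\eta_{j,i}=0~,\qquad\|\eta_{j,i}N\|_j\le c\,\|N\|_j~.
\]
It moves carriers by at most $c\,\delta_j$. The constant does not depend on $v$.
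\end{lem}

\begin{proof}
On the currents \eqref{gens}, $\pi_i$ acts factor by factor, and $\pi_it_J$ is an edge with coefficient at most $\delta_j$. So $\pi_i$ sends each of them to nearby cells with coefficients at most $c\,\delta_j^{2r}$. On $\cA^j$ we may therefore take $\eta_{j,i}=(1-\pi_i)\chi$.

On $\cC^j(\R)$ take $\eta_{j,j}=0$. For $i=j-1$ and a cell $\sigma$, choose by induction on dimension a cellular chain $\eta'\sigma$ with boundary $\sigma-\pi_{j-1}\sigma-\eta'\pa\sigma$, inside the smallest closed cell of $K_{j-1}$ containing $\sigma$. Up to translation and dilation there are finitely many configurations, so the coefficients can be taken bounded. Extend $\eta'$ linearly over $\R$ and put $\eta_{j,j-1}=(1-\pi_{j-1})\eta'$.
\end{proof}

\begin{prop}\label{approx}
Let $T$ be as in Theorem \ref{poincare}. There are $j_0$ and elements $w_j\in\cM^j_{m+1}$, $j\ge j_0$, such that with $z_j=\pa(w_{j_0}+\dots+w_j)$:
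\begin{itemize}
\item[\rm(i)] all $w_j$ and $z_j$ are carried by a compact box $V$ whose closed $\delta_{j_0}$-neighborhood lies in $U$;
\item[\rm(ii)] $p(z_j)\to T$ as currents;
\item[\rm(iii)] $\sum_j\delta_j^{m+1}\big(|w_j|_j+|z_j|_j\big)<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Constants may now depend on $T$. Put $q=m+1-2r\ge0$.

\medskip\noindent\emph{Step 1: cubical approximation.}
The deformation theorem \cite[4.2.9]{Fed} gives $T=P_j+\pa R_j$, where $P_j\in\cC^j_m(\K)$ is a cycle, $R_j$ is normal (integral if $\K=\Z$), $\Ms(P_j)\le c$ and $\Ms(R_j)\le c\,\delta_j$. The supports lie within $c\,\delta_j$ of $\spt T$. By \eqref{avg}, for a suitable shift depending on $j$, the chain $Q_j=\pi_j(R_{j-1}-R_j)\in\cC^j_{m+1}(\K)$ satisfies
\[
\pa Q_j=P_j-P_{j-1}~,\qquad\Ms(Q_j)\le c\,\delta_j~.
\]
In particular $|P_j|_j+|Q_j|_j\le c\,\delta_j^{-m}$. The sum $S_j=\sum_{i>j}Q_i$ is a chain with
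\[
\pa S_j=T-P_j~,\qquad\Ms(S_j)\le c\,\delta_j~,\qquad\Ms(\pa S_j)\le c~.
\]

\medskip\noindent\emph{Step 2: the size of the flux.}
We now choose one shift $v$ for all scales. For a $q$-cell $\sigma$, the coefficient of the basis element $\delta_j^{2r}\sigma$ in $\pi_jL^rS_j$ is
\[
a_\sigma=\delta_j^{-2r}\,(S_j\cap\sigma^*)(\om^r)~.
\]
By \eqref{avg}, the average of $\sum|a_\sigma|$ over $v$ is at most $c\,\delta_j^{-2r-q}\,\Ms(S_j)\le c\,\delta_j^{-m}$.

Suppose $\K=\Z$. The value of $\om^r$ on an integral $2r$-current $W$ depends only on $\pa W$. The isoperimetric inequality \cite[4.2.10]{Fed} provides a current with the same boundary and mass at most $c\,\Ms(\pa W)^{2r/(2r-1)}$. Hence $|W(\om^r)|^\gamma\le c\,\Ms(\pa W)$, and so
\[
|a_\sigma|^\gamma\le c\,\delta_j^{1-2r}\,\Ms\big(\pa(S_j\cap\sigma^*)\big)~.
\]
By \eqref{slice} and \eqref{avg}, the average of $\sum|a_\sigma|^\gamma$ is at most
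\[
c\,\delta_j^{1-2r}\big(\delta_j^{-q}\,\Ms(\pa S_j)+\delta_j^{-q-1}\,\Ms(S_j)\big)\le c\,\delta_j^{-m}~.
\]
For either ring $\K$, we can therefore fix $v$ such that
\begin{equation}\label{fluxsum}
\sum_j\delta_j^{m+1}\,\|\pi_jL^rS_j\|_j<\infty~.
\end{equation}

\medskip\noindent\emph{Step 3: cycles with real flux.}
Define
\[
N_j=-\pi_jL^rS_j+\eta_{j,j}L^rP_j\ \in\ \tG^j_q~.
\]
Because $L^rT=0$, we have $\pa N_j=\pi_jL^rP_j+(1-\pi_j)L^rP_j=L^rP_j$. Also $\pi_jN_j=-\pi_jL^rS_j$. It follows that $D_j=N_{j-1}+L^rQ_j-N_j$ is a cycle in $\tG^j$ with
\[
\pi_{j-1}D_j=\pi_{j-1}L^r(-S_{j-1}+Q_j+S_j)=0~.
\]
Thus $G_j=\eta_{j,j-1}D_j$ satisfies $\pa G_j=D_j$.

Everything defined so far at level $j$ is carried within $c\,\delta_j$ of $\spt T$. For $j_0$ large, all the levels $j\ge j_0$ are then carried by a box $V$ as in (i) that is a union of cubes of $K_{j_0}$. At level $j_0$ we make new choices inside $V$. Take $Q_{j_0}\in\cC^{j_0}(\K)$ with $\pa Q_{j_0}=P_{j_0}$, and $G_{j_0}\in\tG^{j_0}$ with $\pa G_{j_0}=L^rQ_{j_0}-N_{j_0}$. The latter exists because the part of $\tG^{j_0}$ carried by $V$ has the real homology of a point, and because for $q=0$
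\[
(L^rQ_{j_0}-N_{j_0})(1)=(Q_{j_0}+S_{j_0})(\om^r)=T(\lambda\w\om^{r-1})=0~.
\]
For $j\ge j_0$ we now have
\begin{equation}\label{tele}
\pa\sum_{i=j_0}^j(Q_i,G_i)=(P_j,N_j)~,
\end{equation}
and by \eqref{fluxsum} and Lemma \ref{htpy},
\begin{equation}\label{summ}
\sum_j\delta_j^{m+1}\big(\|(P_j,N_j)\|_j+\|(Q_j,G_j)\|_j\big)<\infty~.
\end{equation}
If $\K=\R$, we take $w_j=(Q_j,G_j)$ and are done.

\medskip\noindent\emph{Step 4: rounding.}
Let $\K=\Z$. Write the component of $G_i$ in $\cC^i(\R)$ as $\sum b_\sigma\,\delta_i^{2r}\sigma$, a sum over $(q+1)$-cells. For $j=i+s$ with $s\ge0$, round each $b_\sigma$ toward zero to a multiple of $2^{-2rs}$, and let $Y_{i,j}$ be the chain formed by the remainders. Then $G_i-Y_{i,j}\in\Gamma^j$.

Each $\sigma$ consists of $2^{s(q+1)}$ cells of $K_j$, and $\delta_i^{2r}=2^{2rs}\delta_j^{2r}$. Since $q+1+2r=m+2$, this gives
\[
\delta_j^{m+1}|Y_{i,j}|_j\le\delta_i^{m+1}\sum_\sigma2^s\min\big(|b_\sigma|,2^{-2rs}\big)~.
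\]
Splitting the sum over $s$ where the two entries cross, we find
\[
\sum_{s\ge0}2^s\min\big(|b|,2^{-2rs}\big)\le c\,|b|^{1-\frac1{2r}}~.
\]
So by \eqref{summ}, the chains $Y_j=\sum_{i=j_0}^jY_{i,j}$ satisfy
\begin{equation}\label{err}
\sum_j\delta_j^{m+1}|Y_j|_j\le c\sum_i\delta_i^{m+1}\|G_i\|_i<\infty~.
\end{equation}
Put $Y_{j_0-1}=0$ and $w_j=(Q_j,\,G_j-Y_j+Y_{j-1})$. The partial sum $w_{j_0}+\dots+w_j$ equals $\sum_{i=j_0}^j(Q_i,G_i-Y_{i,j})$, which lies in $\cM^j$. Hence $w_j\in\cM^j$. By \eqref{tele}, $z_j=(P_j,N_j+\pa Y_j)$. This gives (ii), and (iii) follows from \eqref{summ} and \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
Since $m+1\le l$, we can set
\[
R=\sum_{j\ge j_0}\big(\Psi_jw_j+h_jz_j\big)~.
\]
By Propositions \ref{real} and \ref{approx}, the series converges in mass, with supports in a compact subset of $U$. So $R$ is rectifiable with multiplicities in $\K$, and $L^rR=0$. With $z_{j_0-1}=0$, the boundary of the $j$th term is
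\[
(\Psi_jz_j-\Psi_jz_{j-1})+(\Psi_{j+1}z_j-\Psi_jz_j)=\Psi_{j+1}z_j-\Psi_jz_{j-1}~.
\]
The $j$th partial sum therefore has boundary $\Psi_{j+1}z_j=p(z_j)+\pa\kappa_{j+1}z_j$. As $\Ms(\kappa_{j+1}z_j)\le c\,\delta_j^{m+1}|z_j|_j\to0$, these boundaries converge to $T$. Thus $\pa R=T$.
\end{proof}

\section{Coisotropic cycles and primitive cohomology}

\subsection{Homology of null chains}

A coisotropic chain cannot in general be cut into small pieces with coisotropic boundaries. Null chains can be cut freely, and this lets us globalize the Poincar\'e lemma.

\begin{thm}\label{null}
Let $M$ be any symplectic manifold of dimension $2n$, compact or not, and let $r\ge1$. The map
\[
H_m(I^r(M;\K))\to H_m(F^r(M;\K))
\]
is bijective for $m<n+r-1$ and surjective for $m=n+r-1$.
\end{thm}

\begin{proof}
Let $U\subset\R^{2n}$ be an open box. By \eqref{les}, $F^r(U)$ has homology $\K$ in degree $0$, has homology $\R$ in degree $2r-1$, and has no other homology. The class in degree $2r-1$ is measured by $T(\lambda\w\om^{r-1})-N(1)$. Degree $0$ is clear, since all $1$-chains are $r$-null, and injectivity in the other degrees is Theorem \ref{poincare}. If $2r-1\le n+r-1$, then $r\le n$, and every real value is attained by an integer multiple of the boundary of a small cube in a symplectic $2r$-plane. This proves the theorem for $U$.

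For an open set $U\subset M$, let $\mathcal D(U)$ be the mapping cone of $I^r(U)\to F^r(U)$. The assertion for $U$ says that $H_m(\mathcal D(U))=0$ for all $m\le n+r-1$. For open sets $U,U'$, the sequence
\[
0\to\mathcal D(U\cap U')\to\mathcal D(U)\oplus\mathcal D(U')\to\mathcal D(U\cup U')\to0
\]
is exact. To see surjectivity, split a current by a partition of unity, and split a chain by restricting it to a generic sublevel set of a cutoff function. Restriction preserves $r$-nullity, which is a condition on tangent planes.

Hence the assertion for $U$, $U'$ and $U\cap U'$ implies it for $U\cup U'$. It also passes to increasing unions, as supports are compact. It therefore holds successively for finite unions of boxes, for open subsets of $\R^{2n}$, for finite unions of Darboux charts, and for $M$.
\end{proof}

The range is sharp. For $r\le n$ there are no $r$-null chains above dimension $n+r-1$, so in that degree the left side is the group of all coisotropic cycles. In lower degrees, over $\R$, the theorem realizes by cycles the cone cohomologies, which are filtered cohomologies of \cite{TTY} by \cite{TT}. The case $r=1$ computes the homology of isotropic chains.

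\begin{prop}\label{ident}
For $0\le k\le n$, the map $Z\mapsto(Z,0)$ induces isomorphisms
\[
\Cob_l(M;\K)\cong H_l(F^r)~,\qquad PH_l(M;\K)\cong\im\big(H_l(F^r)\to H_l(F^{r+1})\big)~,
\]
where the last arrow is induced by $(T,N)\mapsto(T,LN)$.
\end{prop}

\begin{proof}
By Theorem \ref{null}, every class in $H_l(F^r)$ is represented by a coisotropic cycle $Z$. By \eqref{les}, $F^r(M)\to F^r(M\times\C)$ is an isomorphism on homology. Since $l<(n+1)+r-1$, Theorem \ref{null} for $M\times\C$ shows that the class of $Z$ vanishes exactly when $Z\times\{0\}$ bounds an $r$-null chain. Since $l<n+(r+1)-1$, the same theorem for $M$ and $r+1$ shows that its image in $H_l(F^{r+1})$ vanishes exactly when $Z$ bounds an $(r+1)$-null chain in $M$. In both cases these chains are the coisotropic ones.
\end{proof}

\subsection{The de Rham theorem}

From now on $M$ is compact.

\begin{thm}\label{derham}
Let $(M,\om)$ be a compact symplectic manifold of dimension $2n$. For $0\le k\le n$, the map $Z\mapsto\rho_Z$ induces isomorphisms
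\begin{itemize}
\item[\rm(i)] $\Cob_{2n-k}(M;\R)\cong PH^k_{d+\dl}(M)$;
\item[\rm(ii)] $PH_{2n-k}(M;\R)\cong PH^k_d(M)$.
\end{itemize}
\end{thm}

\begin{proof}
Dual currents identify $H_l(F^s(M;\R))$ with $H^k(\Cone(L^s))$ for $s=r$ and $s=r+1$. Under this identification, Lemma \ref{cone} and Proposition \ref{ident} describe the same two groups.
\end{proof}

Fix a compatible metric. A form $A$ is $(d+\dl)$-harmonic if $dA=\dl A=(d\dl)^*A=0$. By \cite[Theorems 3.5 and 3.11]{TY}, each class in $H^k_{d+\dl}(M)$ contains exactly one such form, and $H^k_{d+\dl}(M)=\bigoplus_sL^sPH^{k-2s}_{d+\dl}(M)$, where $\max(0,k-n)\le s\le k/2$. We can now add cycles to this picture.

\begin{cor}\label{harm}
For $0\le k\le2n$, we have $H^k_{d+\dl}(M)\cong\bigoplus_s\Cob_{2n-k+2s}(M;\R)$. Every $(d+\dl)$-harmonic $k$-form can be written as
\[
A=\sum_s\om^s\w\rho_{Z_s}+d\dl A'~,
\]
where $A'$ is a current and the $Z_s$ are real coisotropic cycles, unique up to cobordism.
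\end{cor}

\begin{proof}
Apply Theorem \ref{derham}(i) to each primitive component. The operator $d\dl$ commutes with $L$ and $\Lambda$, so it respects the Lefschetz decomposition of currents.
\end{proof}

\subsection{Integral cycles and flux}

Let $\Pi_l(M;\K)$ be the kernel of $L^r:H_l(M;\K)\to H_{k-2}(M;\R)$. If a coisotropic cycle is a boundary, $Z=\pa S$, then $L^rS$ is a $(k-1)$-cycle. Its class modulo $L^rH_{l+1}(M;\K)$ is the \emph{flux} of $Z$. For lagrangians, invariants of this kind are known obstructions to cobordism \cite{SS,Cor}. The next theorem shows that for chains they are the only obstructions beyond homology, and that they are unconstrained.

\begin{thm}\label{integral}
Let $(M,\om)$ be a compact symplectic manifold, $0\le k\le n$, and $\K=\Z$ or $\R$. There are exact sequences
\begin{gather*}
0\to\frac{H_{k-1}(M;\R)}{L^rH_{l+1}(M;\K)}\to\Cob_l(M;\K)\to\Pi_l(M;\K)\to0~,\\[4pt]
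0\to\frac{L\,H_{k-1}(M;\R)}{L^{r+1}H_{l+1}(M;\K)}\to PH_l(M;\K)\to\Pi_l(M;\K)\to0~.
\end{gather*}
The two kernels are identified by the flux and by $L$ applied to the flux, respectively.
\end{thm}

\begin{proof}
The first sequence is \eqref{les} for $m=l$, combined with Proposition \ref{ident}. Since $(\pa S,0)=\pa(S,0)-(0,L^rS)$, the identification of the kernel is the flux, up to sign. The map $F^r\to F^{r+1}$ is the identity on chains and $L$ on fluxes. Taking the image of the first sequence under it gives the second.
\end{proof}

\begin{cor}\label{exist}
A class $a\in H_l(M;\Z)$ contains a coisotropic integral cycle if and only if $[\om]^{l-n+1}\cap a=0$ in real homology. In that case, for any Riemannian metric, one of the coisotropic integral cycles in $a$ has least mass.
\end{cor}

\begin{proof}
The first statement is contained in Theorem \ref{integral}. For the second, apply the compactness theorem of \cite{FF} to a minimizing sequence. The homology class and the equation $L^rT=0$ pass to the limit, and mass is lower semicontinuous.
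\end{proof}

Over $\R$, the first kernel in Theorem \ref{integral} is dual under Poincar\'e duality to the failure of $L^{n-k+1}:H^{k-1}(M)\to H^{2n-k+1}(M)$ to be bijective. This gives a geometric form of the hard Lefschetz condition.

\begin{cor}
A compact symplectic manifold has the hard Lefschetz property if and only if any two homologous real coisotropic cycles are cobordant.
\end{cor}

\begin{ex}
Take $\C P^n$ with lines of area $1$, and $1\le k\le n$. Then $\Pi_l=0$. The group $\Cob_{2n-k}(\C P^n;\Z)$ is $\R/\Z$ for odd $k$ and zero for even $k$. The group $PH_{2n-k}(\C P^n;\Z)$ is $\R/\Z$ for odd $k\ge3$ and zero otherwise. The corresponding real groups all vanish, so the integral theory contains information that the harmonic forms do not see.
\end{ex}

\subsection{Finite chains}

A \emph{finite coisotropic $l$-chain} is a singular chain whose simplices $f$ are Lipschitz and satisfy $f^*\om^{l-n+1}=0$ almost everywhere. This includes all piecewise smooth coisotropic chains. For rational $[\om]$, such chains are enough for the existence statements.

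\begin{prop}
Suppose that $[\om]$ is rational and $1\le k\le n$. Then every class in $\Pi_l(M;\Z)$ contains a finite coisotropic cycle, and the finite coisotropic cycles span $PH^k_{d+\dl}(M)$.
\end{prop}

\begin{proof}
Let $a\in\Pi_l(M;\Z)$. After multiplying $\om$ by a positive integer, we may assume that it is the curvature form of a hermitian line bundle $\mathcal L$ with $c_1(\mathcal L)^r\cap a=0$ in integral homology. Let $E$ be the unit sphere bundle of $\mathcal L^{\oplus r}$. The forms $\lambda-\beta$ of Proposition \ref{real}, with $\lambda$ now a local connection form, patch to a contact form on $E$. By the Gysin sequence, $a$ lifts to $H_l(E;\Z)$. By Lemma \ref{hor}, the lift contains a horizontal cycle, whose projection is a finite coisotropic cycle.

With $\theta$ as in \eqref{theta}, the map $\zeta\mapsto(\pr\zeta,\pr(\zeta\llcorner\theta))$ is a chain map to $F^r(M;\R)$. Comparing the Gysin sequence with \eqref{les} shows that it is an isomorphism on real homology. It sends a horizontal cycle $\zeta$ to $(\pr\zeta,0)$, and horizontal cycles span $H_l(E;\R)$. The second statement now follows from Lemma \ref{cone}(i).
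\end{proof}

We finish by showing that both halves of Theorem \ref{derham}(ii) fail for finite chains. The first example also shows that Corollary \ref{exist} fails for them, so that Wolfson's theorem needs infinite chains once $[\om]$ is irrational. We omit the wedge sign.

\begin{ex}[Surjectivity fails]
Let $M^8$ be a compact nilmanifold with a rational invariant coframe $x,p_1,\dots,p_4,q_1,q_2,q_3$ such that
\[
dx=dp_1=dq_1=0~,\qquad dp_i=x\,p_{i-1}~,\qquad dq_i=x\,q_{i-1}\qquad(i\ge2)~.
\]
The forms
\[
e_1=xp_4+p_1q_3-p_2q_2+p_3q_1~,\qquad e_2=p_1p_2
\]
are closed, and $\om=e_1+te_2$ is symplectic. Take $t$ irrational. Let $a\in H_4(M;\Z)$ be the class of a subtorus on which $x,p_3,q_2,q_3$ vanish. There $e_1=0$ and $\om=t\,p_1p_2$. We have
\begin{gather*}
d(p_4q_1)=xp_3q_1~,\qquad d(p_3q_2)=x(p_3q_1+p_2q_2)~,\\
d(p_2q_3)=x(p_2q_2+p_1q_3)~,
\end{gather*}
and no other monomial contributes to these terms. So a closed invariant $2$-form has no $p_4q_1$ component. Invariant forms compute the cohomology \cite{Nom}, hence $[\om]\cap a=0$. By Corollary \ref{exist}, $a$ contains a lagrangian integral cycle.

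Now $xe_i=db_i$, where $b_1=p_2q_3-2p_3q_2+3p_4q_1$ and $b_2=p_1p_3$. Up to sign, $\mu=b_1e_2-e_1b_2$ represents the Massey product $\langle e_1,x,e_2\rangle$. On the subtorus $\mu=3p_4q_1p_1p_2$, so $\mu(a)\neq0$.

On the other hand, a finite lagrangian cycle with real coefficients is carried by a map $f:X\to M$ from the finite complex formed by its simplices. In each simplex, almost every affine triangle has zero symplectic area, and so by continuity every $2$-face does. Thus $f^*[\om]=0$. As $[e_1]$ and $[e_2]$ are rational and $t$ is not, $f^*[e_1]=f^*[e_2]=0$. By naturality, $f^*[\mu]\in\langle0,f^*[x],0\rangle=\{0\}$. Hence $\mu$ vanishes on the cycle, and no finite lagrangian cycle represents $a$, even over $\R$.
\end{ex}

\begin{ex}[Injectivity fails for a rational class]
On the torus $\R^6/\Z^6$, let $\om_s=\sum_{i,j=1}^3G_{ij}(s)\,dx_i\,dy_j$, where
\[
G(s)=\begin{pmatrix}4&s&1\\ s&2&s\\ 1&s&4\end{pmatrix}~,\qquad\det G(s)=30-6s^2~.
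\]
Let $Y$ be a circle bundle over the torus with a connection form $\vartheta$, of period $1$ on the fibers, such that $d\vartheta=\om_1-\om_0$. On $Y\times[0,2]$ the form
\[
\om=\om_0+d(s\,\vartheta)=\om_s+ds\,\vartheta
\]
is symplectic. Collapsing the circles at both ends gives a compact symplectic manifold $M^8$, a sphere bundle over the torus. Its symplectic class is rational, since the fiber has area $2$ and $\om=\om_0$ on the section $s=0$.

On the subtorus $x_3=y_1=0$, the form $\om_s^2$ is $\pm2(s^2-2)$ times the volume form. Over this subtorus, let $Z$ be the level set $s=\sqrt2$ and let $S$ be the disc bundle $s\le\sqrt2$. Then $Z=\pa S$ is an embedded coisotropic $5$-manifold, and
\[
\int_S\om^3=\pm6\int_0^{\sqrt2}(s^2-2)\,ds=\mp8\sqrt2~.
\]
Here $k=3$ and $r=2$. Since $L^3H_6(M;\R)=H_0(M;\R)$, Theorems \ref{integral} and \ref{derham} show that $\rho_Z$ is zero in $PH^3_d(M)$.

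Suppose that a triangulation of $Z$ bounded a finite coisotropic chain $W$ with real coefficients. Applying a $\mathbb Q$-linear retraction $\R\to\mathbb Q$ to the coefficients, we could take them rational. As $W(\om^3)=0$, the form $\om^3$ would have the irrational period $\mp8\sqrt2$ on the rational cycle $S-W$. This is impossible.
\end{ex}

\section{Discussion}

We have identified the two primitive cohomologies of closed forms with groups of coisotropic cycles, and computed their integral refinements. In \cite{TY}, $H_{d+\dl}$ is compared with the Bott--Chern cohomology of a complex manifold, and Theorem \ref{integral} continues the comparison. The group $\Pi_l(M;\Z)$ corresponds to the integral Hodge classes, the flux to the Abel--Jacobi map, and $H_l(F^r(M;\Z))$ to Deligne cohomology. When $[\om]$ is integral and hard Lefschetz holds, the target of the flux is a compact torus, like an intermediate Jacobian. For algebraic cycles, the cycle map to Deligne cohomology is in general neither injective nor surjective. For rectifiable coisotropic cycles up to cobordism, it is always bijective.

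Two questions are not addressed here. We prove no regularity for the minimizers of Corollary \ref{exist}; for legendrian minimizers, partial regularity is obtained in \cite{Orr}. We also do not compute the homology of finite coisotropic chains. The last two examples show that it depends on Massey products and on the arithmetic of symplectic volumes, and it would be interesting to know all of its additional invariants.

\end{document}
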